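\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{knowntheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\idx}{idx}

\title{Strict self-assembly of fractals requires cooperation:\\
a pumping lemma for nondirected tile systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a pumping lemma for the sets built by noncooperative (``temperature~1'') tile self-assembly in the plane. It makes no assumption of determinism, and applies to every system whose growth stays in a quadrant or in any other cone of angle less than~$\pi$. If all terminal assemblies of such a system paint the same set $X$, then all but finitely many points of $X$ begin an infinite arithmetic progression inside $X$, with a difference taken from a fixed finite set. Published theorems of this kind require a unique terminal assembly, and the known pumping lemma for general systems says nothing about a path that can be blocked.

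It follows that no such system paints the Sierpinski triangle or carpet. It also follows, with no restriction on the system, that no nontrivial discrete self-similar fractal strictly self-assembles at temperature~1, in contrast with temperature~2. This is a partial answer to the question of Doty, Patitz and Summers on nondirected systems. We do not prove that $X$ is semilinear, and we do not treat growth that leaves every cone.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a few kinds of molecular building block are designed so that they grow, unattended, into a large and intricate structure. The standard showcase is the Sierpinski triangle. Winfree~\cite{Winfree} painted it onto the first quadrant with seven tile types in his abstract Tile Assembly Model (aTAM), and the pattern was later grown from DNA~\cite{RPW}. The construction depends on \emph{cooperation}: a position is filled only when two neighbors are present, and the new tile is a function of both. The same mechanism lets the aTAM simulate Turing machines.

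At \emph{temperature 1} there is no cooperation, since one matching side is enough for a tile to attach. Meunier, Patitz, Summers, Theyssier, Winslow and Woods~\cite{MPSTWW} showed that such systems cannot simulate cooperative ones. Behind their work lies an older question, which concerns only the outcome of growth: which sets can be built without cooperation? Doty, Patitz and Summers~\cite{DPS} made it precise. Color some tile types black, and say that $X\subseteq\Z^2$ \emph{weakly self-assembles} if the black tiles occupy exactly $X$ in every terminal assembly. If every tile is black, $X$ \emph{strictly self-assembles}. For \emph{directed} systems, those with only one terminal assembly, the answer is known.

\begin{knowntheorem}[Doty, Patitz, Summers~\cite{DPS}; Meunier, Regnault, Woods~\cite{MRW}; Meunier, Regnault~\cite{MR}]
A set that weakly self-assembles in a directed temperature~1 system is semilinear, that is, a finite union of sets of the form $z+\N u+\N v$.
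\end{knowntheorem}

Doty, Patitz and Summers asked whether directedness can be dropped, and observed that this would settle the question of computation at temperature~1. Without directedness, paths race and block one another, and some outcomes of these races are very complicated: they can record arbitrary computations~\cite{CFS}. A system might hope to use such races and repair whatever goes wrong, so that the painted set is always the same. We show that inside a cone the painted set always has a periodic structure.

\subsection{Results}

Call a system \emph{pointed} if all its growth stays in a cone of angle less than $\pi$, for instance a quadrant. Definition~\ref{def:pointed} is slightly more general. Paths of a pointed system may move in all four directions, backtrack arbitrarily far and fill the cone. Our main theorem is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
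Let $\T$ be a pointed temperature~1 system. There are a terminal assembly $\alpha$ and a finite set $V$ of nonzero vectors with the following property. For all but finitely many $z\in\dom\alpha$ there is a $v\in V$ such that, for every $n\in\N$, some producible assembly has the tile type $\alpha(z)$ at $z+nv$.
\end{theorem}

These assemblies arise by inserting copies of a fixed segment into the path that leads to $z$, while \emph{keeping the rest of the path}. This is how pumping works for finite automata, and it is what allows a conclusion about painted sets.

\begin{theorem}\label{thm:weak}
If $X$ weakly self-assembles in a pointed temperature~1 system, then
\[
X=X_0\cup X_1\cup\dots\cup X_k,
\]
where $X_0$ is finite and $X_i+v_i\subseteq X_i$ for nonzero vectors $v_1,\dots,v_k$.
\end{theorem}

\subsubsection{Fractals}

Let $c\ge2$, let $C=\{0,\dots,c-1\}$, and let $G\subseteq C^2$ contain $(0,0)$. The \emph{discrete self-similar fractal} $X_G$ is the set of finite sums $\sum_j c^jg_j$ with all $g_j\in G$. It is \emph{trivial} if it is a point, a half-axis, the diagonal or $\N^2$. It is a \emph{product} if $G=A\times C$ or $G=C\times A$ for some $A$. Cooperation is known to suffice for the strict self-assembly of a fractal.

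\begin{knowntheorem}[Becker, Hader, Patitz~\cite{BHP}]
Some nontrivial discrete self-similar fractal strictly self-assembles at temperature~2.
\end{knowntheorem}

We show that it is also necessary.

\begin{theorem}\label{thm:fractal}
Let $X_G$ be a nontrivial discrete self-similar fractal.
\begin{enumerate}
\item $X_G$ does not strictly self-assemble in any temperature~1 system.
\item If $X_G$ is not a product, it does not weakly self-assemble in any pointed temperature~1 system.
\end{enumerate}
\end{theorem}

The second part covers the Sierpinski triangle and carpet. In particular, Winfree's construction has no noncooperative counterpart in its quadrant, however much nondeterminism is used.

\subsubsection{Other results}

For sparse sets we obtain semilinearity. A set has \emph{Banach density zero} if every $n\times n$ square contains $o(n^2)$ of its points, uniformly over the squares.

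\begin{theorem}\label{thm:sparse}
In each of the following cases, $X$ is a finite union of points and arithmetic progressions $z+\N v$.
\begin{enumerate}
\item $X$ lies within a bounded distance of finitely many lines and weakly self-assembles in a pointed temperature~1 system.
\item $X$ is pointed, has Banach density zero, and strictly self-assembles at temperature~1.
\end{enumerate}
\end{theorem}

So an answer written along a line by a pointed system is eventually periodic. At temperature~2, every computably enumerable set can be encoded along a line~\cite{LLPS}.

These results fall short of the full question of~\cite{DPS} in two ways. They assume pointed growth, which is automatic for the strict self-assembly of a pointed shape but is a real restriction for weak self-assembly. Also, the conclusion of Theorem~\ref{thm:weak} is weaker than semilinearity. It permits, for example, a family of parallel progressions at irregular offsets, which is why products are excluded from Theorem~\ref{thm:fractal}(2).

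\subsection{Key technical ideas and methods}

One cannot expect to pump every long path of a nondirected system. Instead we act as an adversary who chooses the order of growth, and build one terminal assembly whose paths can be pumped. Our main move is to close a loop around unwanted growth. The difficulty is that the path forming the loop has side branches, which need further loops, and that these loops can obstruct one another.

We first plan the loops by a depth-first search that prefers right turns and forgets its finished branches. We then grow the plan in the opposite order, from left to right. Every unforeseen obstacle is then on the left, and running into it closes a loop that serves as well as the planned one. We restrict which loops the search may use, so that its behavior beyond certain \emph{marks} is invariant under translation.

The search need not stop, so we continue it transfinitely. A comparison of ordinals shows that every infinite path it converges to is eventually periodic. Such a path has infinitely many side branches, and we do not try to understand them. We only make sure that they never reach the backward extension of the path, for then they can be slid along it. A single well-chosen loop achieves this (Lemma~\ref{lem:anchor}).

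\subsection{Prior work on noncooperative binding}

Rothemund and Winfree~\cite{RW} began the study of temperature~1 with the tile complexity of squares; see~\cite{IR} for a linear bound in the directed case. Cook, Fu and Schweller~\cite{CFS} simulated Turing machines at temperature~1, deterministically in three dimensions and with a probability of error in two. Meunier and Woods~\cite{MW} proved that the planar model is not intrinsically universal even for itself.

The closest earlier result is the pumping lemma of Meunier, Regnault and Woods~\cite{MRW}. It states that a producible path of width or height at least $(8|T|)^{4|T|+1}(5|\sigma|+6)$ is either pumpable or \emph{fragile}, meaning that some producible assembly blocks it. It holds in the whole plane and for nondirected systems. However, it gives no information on fragile paths, and its pumping discards the end of the path, where the black tile may be. Two ideas of~\cite{MW,MRW} are used here: giving priority to right turns, and looking at glues from which a ray escapes to infinity. Our marks are a relative version of their visible glues. We use no theorem from these papers.

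\subsection{Prior work on fractals}

Tree-like fractals do not strictly self-assemble at any temperature~\cite{LLS,BFST}. Those arguments use narrow passages in the shape, and do not apply to well-connected fractals or to weak self-assembly. At temperature~1, Patitz and Summers~\cite{PS,PS2} excluded fractals for locally deterministic systems.\footnote{The preliminary version of~\cite{PS} states a form of this result without local determinism. The later statement in~\cite{PS2} includes that hypothesis.} The directed case follows from the semilinearity theorem quoted above.

\section{Preliminaries}

\subsection{The abstract Tile Assembly Model at temperature 1}

A \emph{tile type} is a unit square with a glue on each side, and each glue has strength $0$ or $1$. Adjacent tiles \emph{bind} if their common side carries the same glue of strength~1. An \emph{assembly} is a partial map from $\Z^2$ to tile types whose graph of bonds is connected. A \emph{temperature~1 system} $\T=(T,\sigma,1)$ consists of a finite set $T$ of tile types and a finite \emph{seed} assembly $\sigma$.

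An assembly is \emph{producible} if it is obtained from $\sigma$ by a finite or infinite sequence of additions of single tiles, each binding to at least one tile already present. Mismatches on other sides are allowed. A producible assembly is \emph{terminal} if no tile can be added. Every producible assembly extends to a terminal one. Weak and strict self-assembly were defined in the introduction. We write $R$ for the set of positions covered by at least one producible assembly.

\begin{definition}\label{def:pointed}
A set $S\subseteq\Z^2$ is \emph{pointed} if there is a nonzero linear form $\ell$ with integer coefficients such that $\{z\in S:\ell(z)\le h\}$ is finite for every $h$. A system is \emph{pointed} if $R$ is.
\end{definition}

If $X$ strictly self-assembles in $\T$, then $R=X$. So $\T$ is pointed whenever $X$ is.

\subsection{Walks and trees}

From here to the end of Section~\ref{sec:main}, $\T$ is pointed. We call $\ell$ the \emph{height}, and rotate the plane so that height increases upward.

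Replacing the seed by a larger finite producible assembly only discards producible assemblies. So we may assume that $\sigma$ covers a position $o$ of least height in $R$. Fix a spanning tree of the bonds of $\sigma$, and let $\rho_0$ be the half-line going straight down from $o$. For each tile type, and each side on which something can bind to it, fix one type that can. All new tiles below are of these fixed types, so a sequence of steps is determined by its directions.

A \emph{walk} starts at $o$, follows the spanning tree for a while, and then makes at least one step off the tree, each new tile binding to its predecessor. It never reverses its previous step. Each new tile goes to a position used neither by $\sigma$ nor by an earlier tile, except possibly in the last step. A walk whose last step is exceptional is \emph{blocked}. Any other walk is a \emph{path}, and we also consider infinite paths. The seed together with a path is producible. Hence height tends to infinity along every infinite path.

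We draw walks as polygonal curves. If two curves from $o$ agree for a while and then part, one of them \emph{turns right} from the other, and the other \emph{turns left}. At $o$ both are regarded as arriving along $\rho_0$. A walk is \emph{earlier} than another if it is a proper prefix of it or turns right from it. This is a linear order.

A \emph{tree} is a prefix-closed set $F$ of finite paths, no two of which end at the same position. We identify it with the producible assembly consisting of $\sigma$ and the last tiles of its paths. It \emph{contains} an infinite path if it contains all the finite prefixes. A \emph{bud} of $F$ is a path that adds one tile, at an empty position, to a path of $F$ or to the seed. A tree without buds is a terminal assembly, and every tree extends to such a tree.

Suppose a walk $K$ consists of a path of $F$ and one more step, to a position occupied in $F$. We call this a \emph{contact}. Its \emph{other end} is the curve $Q$ that runs through $F$ from $o$ to the occupied position, and then backward along the last edge of $K$.

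\begin{observation}\label{obs:enclose}
If $Q$ turns left from $K$, then only finitely many tiles can be added through the buds that turn left from $K$ and right from $Q$.
\end{observation}

Indeed, the last edge of $K$ closes a cycle in the plane tree $F$, and these buds point into the interior of the cycle. To \emph{exhaust} some of these buds is to grow through them until nothing more can be added there.

\subsection{Periodic paths}

An infinite path $X$ is \emph{eventually periodic} if there are $p\ge1$ and a vector $v$ such that $X_{i+p}$ is the translate of the tile $X_i$ by $v$, for all large $i$. Then $\ell(v)>0$. The \emph{line} of $X$ is the two-way infinite periodic sequence $\Lambda=(\Lambda_i)_{i\in\Z}$ that agrees with $X$ from some point on. It is self-avoiding, because any two of its tiles can be translated into $X$. It therefore has a left side and a right side. We number the tiles of $X$ consistently with $\Lambda$.

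A \emph{branch} of $\Lambda$ with \emph{origin} $i$ is a finite self-avoiding sequence of steps that starts at $\Lambda_i$ and otherwise avoids $\Lambda$. A \emph{touch} is defined in the same way, except that its last step ends at a position of $\Lambda$. Branches and touches are \emph{left} or \emph{right} according to the side on which they leave $\Lambda$.

A tree is of \emph{finite type} if it consists of the prefixes of finitely many paths, each finite or eventually periodic.

\section{Pointed temperature 1 systems can be pumped}\label{sec:main}

\subsection{Proof overview of Theorem~\ref{thm:main}}

\begin{definition}
A bud $B$ of a tree $F$ is \emph{settled} if $F$ contains an eventually periodic path $X$ with the following property. The bud $B$, and every extension of $B$ through empty positions, follows $X$ to a tile of its periodic part and then continues as a branch of its line.
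\end{definition}

A settled bud remains settled when other tiles are added. A branch can be slid forward along its line, so Theorem~\ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:settled}
Some tree of finite type has only settled buds.
\end{theorem}

Section~\ref{sec:clear} defines the property of a path that we prove by induction, called being clearable. Section~\ref{sec:anchor} shows how to settle the buds along a periodic path. Sections~\ref{sec:marks} and~\ref{sec:search} define the search and show that it converges only to periodic paths. Section~\ref{sec:finish} combines these parts.

\subsection{Clearing a path}\label{sec:clear}

\begin{definition}\label{def:clear}
A finite path $P$ is \emph{clearable} if the following holds for every tree $F$ of finite type that contains $P$, and in which every path is a prefix of $P$ or turns left from $P$. One can add extensions of $P$ to $F$ so as to obtain a tree of finite type in which every bud extending $P$ is settled.
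\end{definition}

If $K$ extends $P$, a \emph{right exit of $K$ beyond $P$} is a path that extends $P$ and turns right from $K$ in its last step.

\begin{lemma}\label{lem:compose}
Let $P$ be a finite path.
\begin{enumerate}
\item If every path that extends $P$ by one step is clearable, then so is $P$.
\item Let $K$ be a walk or infinite path that extends $P$ and whose right exits beyond $P$ are clearable. Let $F$ be as in Definition~\ref{def:clear}. Add the tiles of $K$ to $F$ one at a time, and suppose that this is stopped by a contact whose other end turns left from $P$. Then $F$ can be extended as Definition~\ref{def:clear} requires.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the one-step extensions from left to right. If the last position of an extension is still empty when its turn comes, add it and clear it. Everything added before turns left from it, so Definition~\ref{def:clear} applies.

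For (2), Observation~\ref{obs:enclose} lets us exhaust the buds that extend $P$ and turn left from $K$. The remaining buds that extend $P$ are finitely many right exits. Treat them from left to right as in (1).
\end{proof}

\subsection{Anchors}\label{sec:anchor}

\begin{definition}
Let $\Lambda$ be the line of an eventually periodic path. An index $u$ is a \emph{left anchor} of $\Lambda$ if the following holds for every translate of $\Lambda$. Suppose that
\begin{itemize}
\item $F$ is a tree of finite type, containing an infinite path $X$ with $X_i=\Lambda_i$ for all $i\ge u$;
\item $k>u$, and no path of $F$ leaves $X$ to the left at an index $\ge k$.
\end{itemize}
Then one can add finitely many finite paths that leave $X$ to the left at indices $\ge k$, so that all buds that leave $X$ in this way are settled. \emph{Right anchors} are defined symmetrically.
\end{definition}

The set of left anchors is invariant under adding the period $p$. It depends only on $\Lambda$, and not on how a path gets from the seed to $\Lambda$.

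\begin{lemma}\label{lem:anchor}
Every line has left anchors and right anchors.
\end{lemma}

\begin{proof}
By symmetry we treat left anchors. In this proof all branches and touches are left ones.

Given $F$, $X$, $u$ and $k$, we use the following operation. Take a finite or infinite sequence of steps that leaves $\Lambda$ to the left at an index $\ge k$ and avoids $\Lambda$, except possibly for a last step onto $\Lambda_u$. Grow it from $X$, and suppose it is stopped by a contact. It stays on the left side of the curve $\rho_0\cup X$, so the other end of the contact turns left from $X$ at an index less than $k$. Among the buds that leave $X$ to the left at indices $\ge k$, we can therefore exhaust those that turn left from the sequence. The \emph{remaining} buds turn right from it; they include the buds that leave $X$ at later indices. We call this \emph{growing the sequence as a fence}.

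The positions $\Lambda_j$ with $j\ge u$ are occupied. So a remaining bud is settled unless, by extending it through empty positions, one can complete a touch that ends at an index less than $u$.

Let $t$ be the infimum of the indices at which touches with origin $\ge0$ end, with $t=+\infty$ if there are no such touches.

\medskip\noindent\textbf{Case 1: $t>-\infty$.}
Let $u=\min(t,-1)$. No touch with origin $\ge0$ ends at an index less than $u$, so if $k\ge0$ there is nothing to do. If $k<0$, then $u=t$. Take a touch with origin $\ge0$ that ends at $\Lambda_u$, and grow it as a fence. It is stopped at its last step at the latest. All remaining buds leave $X$ at indices $\ge0$, so they are settled.

\medskip\noindent\textbf{Case 2: $t=-\infty$.}
Choose a horizontal line without lattice points. Let $c$ be the leftmost point at which $\Lambda$ crosses it, and let $\gamma$ be the open half-line to the left of $c$. Renumber $\Lambda$ so that $c$ lies between $\Lambda_{-1}$ and $\Lambda_0$. By periodicity we still have $t=-\infty$. From now on all origins are $\ge0$.

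\smallskip\noindent\emph{Gates.}
A step of a branch is a \emph{gate} if it crosses $\gamma$ to the left of all earlier crossings of $\gamma$ by that branch. Suppose a branch $\varphi$ ends with a gate. Follow $\varphi$ up to this crossing, and then follow $\gamma$ to the left. The resulting simple curve divides the left side of $\Lambda$ into two regions. The \emph{upper region} of $\varphi$ lies to the right of $\varphi$ and borders $\Lambda$ beyond the origin. The other is its \emph{lower region}. Height is bounded below on the upper region, and bounded above on the lower region.

After an upward gate, a branch continues in the upper region of that gate. After a downward gate, it continues in the lower region. In both cases it stays there until its next gate, so upward and downward gates alternate. We treat the start, before an origin has been chosen, as an upward gate whose dividing curve is $\gamma$ itself.

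If $\varphi$ is the start or ends with an upward gate, there are only finitely many possible positions for the next gate. To see this, note that all extensions of $\varphi$ up to the next gate stay above a fixed height. Take an eventually periodic path whose line is a translate of $\Lambda$. A single translation places all these extensions on its periodic part, above the seed and above its nonperiodic part. They then complete producible paths, whose last tiles have bounded height. Since $R$ is pointed, these tiles have finitely many possible positions.

\smallskip\noindent\emph{Choosing the fence.}
Fix an integer $D$ so large that every $\Lambda_j$ with $j\le-D$ is more than one step below $\gamma$. A touch is \emph{deep} if it ends at an index $\le-D$. A branch is \emph{dangerous} if it is a prefix of a deep touch. Deep touches exist, and the last gate of a deep touch is downward. We build a sequence $\tau_D$ in rounds. Each round begins with the start, or with a dangerous branch $\varphi$ that ends with a gate.

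\begin{itemize}
\item An \emph{upper round} begins at the start or at an upward gate. Among the dangerous extensions of $\varphi$ that end with their next gate, choose one whose gate is leftmost on $\gamma$.
\item A \emph{lower round} begins at a downward gate. Its \emph{targets} are the extensions of $\varphi$ that have no further gate before their last step, and that are either deep touches or dangerous branches ending with a gate. Repeatedly take the rightmost step that stays on a prefix of a target, stopping if a target is reached.
\end{itemize}

The construction ends at a deep touch, or has an infinite lower round, or has infinitely many rounds. It has the following property.

\begin{quote}
$(*)$ Let $\tau'$ be a prefix of $\tau_D$ whose next step belongs to a lower round. No deep touch turns right from $\tau_D$ at a tile of $\tau'$, or has a later origin, and avoids $\tau'$ from there on.
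\end{quote}

If such a touch parted from $\tau_D$ in a lower round, it would have a target as a prefix, contrary to the choice of the rightmost step. Suppose instead that it parts from $\tau_D$ in an upper round, which leads from $\varphi$ to $\varphi'$. A later origin counts as parting in the first round. The whole of $\varphi'$ is contained in $\tau'$. The touch enters the upper region of $\varphi'$, and can leave it only by crossing $\gamma$ to the left of the last gate of $\varphi'$. It must leave, because it is deep. Before that it cannot meet the segment of $\gamma$ between the last gates of $\varphi$ and $\varphi'$, since this segment lies in the lower region of $\varphi'$. Its first gate after $\varphi$ is therefore further left than that of $\varphi'$. This contradicts the choice of $\varphi'$ and proves $(*)$.

\smallskip\noindent\emph{Choosing the anchor.}
If $\tau_D$ is infinite for arbitrarily large $D$, let $u$ be any index and use only those $D$. Otherwise choose $u$ so that, for arbitrarily large $D$, the touch $\tau_D$ ends at an index congruent to $u$ modulo $p$, and use only those $D$.

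Let $F$, $X$ and $k$ be given, and let $H$ exceed the heights of all $\Lambda_j$ with $j\le u$. Since $F$ is of finite type, there is a height $H'$, above the seed and above $X$ up to index $k$, with this property: if the path to a tile of $F$ has risen above $H'$, then the tile lies on an infinite path of $F$ that stays above $H$ from that tile on.

Take $D$ large, and translate $\gamma$ and $\tau_D$ along $\Lambda$ by a multiple of the period. If $\tau_D$ is finite, move its end to $\Lambda_u$. If it is infinite, move the index $-D$ to some index $\ge u$. Write $\tau$ for the translate of $\tau_D$, and carry the words ``deep'', ``gate'' and ``origin $\ge0$'' along with the translation. In both cases a touch that is not deep ends at an occupied position. For large $D$, the origin of $\tau$ is beyond $k$, and $\gamma$ is more than one step above $H'$.

\smallskip\noindent\emph{Growing the fence.}
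Grow $\tau$ as a fence. It is stopped by a contact. This is clear if $\tau$ is finite. If it is infinite, it crosses $\gamma$ infinitely often or ends in a lower region, whereas height tends to infinity along every infinite path.

If the stopped step belongs to a lower round, then by $(*)$ no remaining bud extends through empty positions to a deep touch. So all remaining buds are settled.

Suppose the stopped step belongs to an upper round, which begins at $\varphi$. Then it is a gate, or it ends in the upper region of $\varphi$. The path to the tile that it hits starts outside this region, and can enter it only across $\gamma$, because the rest of the boundary consists of occupied positions. In either case that path has risen above $H'$. So the tile lies on an infinite path $X'$ of $F$ that stays above $H$ from there on.

Consider the two-way infinite simple curve made of this tail of $X'$, the edge of the contact, the grown part of $\tau$, and $X$ from the origin of $\tau$ on. All its lattice points are occupied, and all remaining buds lie on one side of it. The part of $\Lambda$ before the origin of $\tau$ starts on the other side. This part never meets the curve: it avoids $\tau$, and it avoids the tail of $X'$ because each of its positions is on $X$ or below $H$. So no remaining bud extends to a position $\Lambda_j$ with $j<u$, and all remaining buds are settled.
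\end{proof}

\subsection{Marks}\label{sec:marks}

Let $L_1,L_2,\dots$ be the consecutive horizontal lines of half-integer height that lie above the seed. As we trace a walk, we maintain a list of \emph{marks} $m_1,\dots,m_h$, where $m_j$ is a point at which the walk crosses $L_j$ upward. The \emph{ray} $\rho_j$ is the part of $L_j$ to the right of $m_j$. The list is empty at first, and we put $m_0=o$. It changes in two ways.
\begin{itemize}
\item When the walk meets $\rho_j$, where $1\le j\le h$, delete $m_j,\dots,m_h$.
\item When the walk crosses $L_{h+1}$ upward, to the right of all its crossings of $L_{h+1}$ since $m_h$, append the crossing as $m_{h+1}$.
\end{itemize}
The \emph{marks of a walk} are those on the list at its end. A mark that an infinite path never deletes is \emph{permanent}. We write $P_m$ for the prefix that ends with the step containing $m$, and $\idx(m)$ for the index of the last tile of $P_m$. A position \emph{precedes} $m$ if it belongs to the seed or is visited before $m$.

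\begin{lemma}\label{lem:marks}
\leavevmode
\begin{enumerate}
\item A walk can meet only the last ray $\rho_h$ on its current list, and only from above.
\item Let a walk be blocked at a position that precedes one of its marks $m$, where $m$ is not on the last step. Then the other end of this contact turns left from $P_m$.
\item An infinite path has a permanent mark on every $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le j\le h$, consider the curve that comes in along $\rho_{j-1}$, follows the walk from $m_{j-1}$ to $m_j$, and goes out along $\rho_j$. It is simple, by the rules for the list. Let $A_j$ be the open region on its right. This region borders $\rho_j$ from below and, if $j\ge2$, borders $\rho_{j-1}$ from above. The parts of the spanning tree that turn right from the walk lie in $A_1$.

Just after $m_j$ the walk is outside $A_j$. It cannot enter $A_j$ while $m_j$ is on the list, because it does not cross itself, $\rho_{j-1}$ or $\rho_j$. This proves (1).

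In (2), the last step lies outside $A_j$ for every mark $m_j$ up to and including $m$. So it ends on the left side of the walk before $m$, or on a part of the spanning tree that turns left from the walk.

For (3), suppose that $m_{j-1}$ is permanent or $j=1$. Height tends to infinity, so among the crossings of $L_j$ after $m_{j-1}$ there is a rightmost one, $x$. The ray $\rho_{j-1}$ and the tail of the path from $m_{j-1}$ form a simple curve. The half-line to the right of $x$ avoids this curve, and its far end is on the right side of the curve. Hence the crossing at $x$ is upward. When the path reaches $x$, there is no mark on $L_j$, since otherwise $x$ would lie on its ray and contradict (1). So $x$ is appended, and it is never deleted.
\end{proof}

The \emph{type} of a mark records the direction of its step, the tile type placed by that step, and the location of the mark on the step. There are finitely many types. By Lemma~\ref{lem:marks}(1), a mark is deleted only when its own ray is met. Until then, the later marks depend only on its type and on the later steps, up to translation.

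\begin{definition}\label{def:final}
Let $X$ be an eventually periodic path with line $\Lambda$, and let $m',m$ be consecutive permanent marks. Then $m$ is \emph{final} if $\Lambda$ has a left anchor $u$ such that $\idx(m')\le u<\idx(m)$ and $X_i=\Lambda_i$ for all $i\ge u$.
\end{definition}

By Lemmas~\ref{lem:anchor} and~\ref{lem:marks}(3), every eventually periodic path has a final mark. Whether $m$ is final depends only on the part of $X$ from $m'$ on, up to translation.

\subsection{The search}\label{sec:search}

The search is a transfinite process that \emph{visits} walks and sometimes \emph{closes} a visited path. It places no tiles. At each stage it visits the earliest walk that is later than all walks visited so far and does not extend a closed path. It ends when there is no such walk. Paths are closed by two rules.

\begin{itemize}
\item[(C1)] Suppose the walk just visited is blocked at a position that precedes one of its marks, not on the last step. Close $P_m$ for the first such mark $m$.
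\item[(C2)] At a limit stage, the walks visited so far converge to an infinite path $X$. Before making the next visit, close $P_m$ for the first final mark $m$ of $X$.
\end{itemize}

The convergence in (C2) holds because the visits are increasing and there are finitely many walks of each length. All finite prefixes of $X$ have been visited, and every visited walk is earlier than one of them. Conversely, an infinite path all of whose prefixes are visited is the limit at the supremum of their stages. After a visit, or after a use of (C2), the next walk is found among the finitely many one-step extensions of the seed and of prefixes of the current finite walk or closed path.

So the search is well defined, provided that each limit $X$ is eventually periodic. We prove this now, assuming that the search has been defined up to the present stage.

Let $a$ be a mark on the last step of a visited path $P_a$. Let $E(a)$ be the set of sequences $w$ of directions such that $P_aw$ has been visited and has $a$ among its marks. This set is well ordered by ``earlier''.

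\begin{lemma}\label{lem:same}
If $a$ and $b$ have the same type, then one of $E(a)$ and $E(b)$ is an initial segment of the other.
\end{lemma}

\begin{proof}
Let $w$ be the earliest sequence that belongs to exactly one of the sets, say to $E(a)$. It suffices to show that $E(b)$ has no element later than $w$. Suppose it has one. Then no prefix of $P_b$, including $P_b$ itself, was closed before the search passed the place of $w$.

Let $w^-$ be $w$ without its last step. It belongs to both sets, and $P_aw^-$ is a path. If $P_bw^-$ were blocked, it would be blocked at a position preceding $b$, and (C1) would have closed a prefix of $P_b$. So $P_bw^-$ is a path, and $P_bw$ is a walk with $b$ among its marks.

The search skipped this walk. Hence it had closed $P_bw'$ for some nonempty proper prefix $w'$ of $w$. It did so on account of a mark $m$ of a blocked walk or limit path $P_be$, where $m$ lies on the last step of $w'$. Deleting $b$ would delete $m$, so $b$ is also a mark of $P_be$. All finite prefixes of $e$ are therefore in $E(b)$. They are earlier than $w$, so they are in $E(a)$ as well. The marks of $P_ae$ after $a$ are translates of those of $P_be$ after $b$.

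If (C1) was used, the position at which $P_be$ is blocked does not precede $b$. So $P_ae$ is blocked at the corresponding position, and (C1) closed $P_aw'$. If (C2) was used, the permanent mark before $m$ is $b$ or a later one. So the translate of $m$ is final in $P_ae$, and (C2) closed a prefix of $P_aw'$. In both cases this happened before $P_aw$ could be visited, which contradicts $w\in E(a)$.
\end{proof}

\begin{lemma}\label{lem:periodic}
At every limit stage, the limit path $X$ is eventually periodic.
\end{lemma}

\begin{proof}
Let $a_1,a_2,\dots$ be the permanent marks of $X$. Prefixing the steps from $P_{a_j}$ to $P_{a_{j+1}}$ embeds $E(a_{j+1})$ in $E(a_j)$ and preserves order. So the order types of the sets $E(a_j)$ form a nonincreasing sequence of ordinals, which is eventually constant.

Choose $i<j$ such that $a_i$ and $a_j$ have the same type and their sets have the same order type. By Lemma~\ref{lem:same}, $E(a_i)=E(a_j)$. The tail of $X$ after $P_{a_j}$ is determined by $E(a_j)$: it is the only infinite sequence whose prefixes lie in $E(a_j)$ and are cofinal there. The same holds for $a_i$. So the two tails are translates of each other.
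\end{proof}

The search is thus defined at every stage. It ends, because it visits no walk twice.

\subsection{From the search to an assembly}\label{sec:finish}

Call a visited path \emph{finished} if no proper prefix of it has been closed, and the search has either ended or moved on to a walk that turns left from it.

\begin{lemma}\label{lem:clearable}
Every closed path and every finished path is clearable.
\end{lemma}

\begin{proof}
We use induction on the stage. First suppose that all paths closed so far are clearable, and let $P$ be finished. Consider $P$ together with the visited paths that extend it and have no closed proper prefix. These contain no infinite chain, since (C2) would have closed a prefix of its limit. By K\H{o}nig's lemma there are finitely many of them. Each is closed, or else all paths that extend it by one step are among them. Repeated use of Lemma~\ref{lem:compose}(1) shows that $P$ is clearable.

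Now suppose that $P=P_m$ is about to be closed on account of $K$, which is a blocked walk or a limit path. The right exits of $K$ beyond $P$ are finished, so they are clearable. Let $F$ be as in Definition~\ref{def:clear}, and add the tiles of $K$ one at a time.

If this is stopped by a tile on a path of $F$ that turns left from $P$, then Lemma~\ref{lem:compose}(2) applies. If not, and $K$ is a blocked walk, it is stopped at its last step. Then Lemma~\ref{lem:compose}(2) applies by Lemma~\ref{lem:marks}(2).

In the remaining case $K$ is an eventually periodic path and has been added in full. Let $k=\idx(m)$. Since $m$ is final, there is a left anchor $u<k$ from which $K$ agrees with its line. Use it to settle all buds that leave $K$ to the left at indices $\ge k$. Next choose a right anchor $u'\ge k$, and use it to settle all buds that leave $K$ to the right at indices greater than $u'$. The unsettled buds that extend $P$ are now among the finitely many right exits at indices $k,\dots,u'$. Everything just added, apart from their prefixes, turns left from these exits. Clear them from left to right.
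\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:settled}]
When the search ends, each of the finitely many buds of the seed is finished, and hence clearable. Treat them from left to right, as in Lemma~\ref{lem:compose}(1).
\end{proof}

\begin{corollary}\label{cor:branches}
There are a terminal assembly $\alpha$ and finitely many lines $\Lambda$, each with a nonzero vector $v_\Lambda$ parallel to its period, with the following property. All but finitely many tiles of $\alpha$ lie on a branch $\beta$ of one of these lines such that, for every $n\in\N$, the translate $\beta+nv_\Lambda$ is part of a producible assembly.
\end{corollary}

\begin{proof}
Take the tree $F$ of Theorem~\ref{thm:settled}, and extend it to a tree $\alpha$ without buds. Every new tile is reached through a settled bud. So, with finitely many exceptions, each tile of $\alpha$ is reached by following one of finitely many eventually periodic paths $X$ to its periodic part, and then following a branch $\beta$ of its line $\Lambda$. The branch may have length zero.

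Let $v_\Lambda$ be a multiple of the period vector of $X$, so large that the seed and the nonperiodic part of $X$ lie below height $\ell(o)+\ell(v_\Lambda)$. No tile of $\beta$ is lower than $o$. Hence, for $n\ge1$, the translate $\beta+nv_\Lambda$ avoids the seed and the nonperiodic part of $X$. It is also a branch of $\Lambda$, so after its first tile it avoids the periodic part. It therefore continues a prefix of $X$ to a path.
\end{proof}

Theorem~\ref{thm:main} follows, with $V$ the set of the vectors $v_\Lambda$.

\section{Fractals and sparse sets}

\subsection{Weak self-assembly}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $\alpha$ and $V=\{v_1,\dots,v_k\}$ from Theorem~\ref{thm:main}, and let $X_i=\{z:z+\N v_i\subseteq X\}$. If $z\in X$, then $\alpha(z)$ is black. Unless $z$ is one of finitely many exceptions, there is an $i$ such that a black tile can be produced at each position $z+nv_i$. Producible assemblies extend to terminal ones, so all these positions belong to $X$. Thus $z\in X_i$.
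\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For (1), take the decomposition of Theorem~\ref{thm:weak}. A progression inside $X$ has infinitely many points near one of the given lines, so it is parallel to that line and close to it. Hence each $X_i$ with $i\ge1$ meets only finitely many cosets of $\Z v_i$. Its intersection with each coset is closed under adding $v_i$, and is not the whole coset, since $X$ is pointed. So each nonempty intersection is a progression.

For (2), the system is pointed and $R=X$. Apply Corollary~\ref{cor:branches}, and suppose that one of its branches reaches distance $d$ from its line $\Lambda$. The branch moves by unit steps, so on the way it meets $\Omega(d)$ distinct straight lines parallel to $v_\Lambda$, all within a strip of width $O(d)$. Each of them contains a progression in $X$ with difference $v_\Lambda$. Far enough along the strip, a square of side $O(d)$ therefore contains $\Omega(d^2)$ points of $X$. The implied constants do not depend on the branch. Since $X$ has Banach density zero, $d$ is bounded. So $X$ lies within a bounded distance of finitely many lines, and (1) applies.
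\end{proof}

\subsection{Fractals}

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
We begin with (2). Write points of $\N^2$ in base $c$, with digits in $C^2$. Then $X_G$ consists of the points all of whose digits lie in $G$. Say that a word over $G$ \emph{defeats} a vector $v\ne0$ if $z+\N v\not\subseteq X_G$ whenever the word occurs at a sufficiently high position among the digits of $z$. We show that every $v=(a,b)\ne0$ is defeated. We may assume $a,b\ge0$, since otherwise the progression leaves $\N^2$.

Suppose $b=0$. As $X_G$ is not a product, there is a $g\in G$ with $g+(1,0)\notin G$, computed modulo $c$. If $z$ has digit $g$ at position $j$ and $c^j\ge a$, then some $z+nv$ has digit $g+(1,0)$ there. So $g$ defeats $v$. The case $a=0$ is symmetric.

Suppose $a,b>0$. For $g'\in G$, let $S(g')$ be the set of $s\in\Z^2$ such that the ray from $g'/c$ in direction $v$ meets the open square $s+(0,1)^2$. This is a sequence that starts at $(0,0)$ and has increments $(1,0)$, $(0,1)$ or $(1,1)$. Both coordinates are unbounded. So $S(g')$ generates the group $\Z^2$ unless every increment is $(1,1)$, in which case $g'$ is on the diagonal.

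If $G$ were invariant modulo $c$ under all the sets $S(g')$, it would therefore be all of $C^2$ or the whole diagonal. Both are trivial. So there are $g,g'\in G$ and $s\in S(g')$ with $g+s\notin G$ modulo $c$. Let $z$ have the digits $g,g',0,\dots,0$ at positions $j,j-1,\dots,j-r$. For large $r$ and $j$, the point $z/c^j$ is close to $g+g'/c$ modulo $c$, and the step $v/c^j$ is short. So some $(z+nv)/c^j$ lies in $g+s+(0,1)^2$ modulo $c$. The digit of $z+nv$ at position $j$ is then outside $G$, and the word defeats $v$.

Given finitely many vectors, there are infinitely many points of $X_G$ whose digits contain a defeating word for each of them at high positions. So $X_G$ has no decomposition as in Theorem~\ref{thm:weak}. This proves (2).

For (1), a system that strictly self-assembles $X_G\subseteq\N^2$ is pointed, so by (2) the fractal would be a product. A nontrivial product is disconnected, because its projection on one axis is infinite and is not an interval. It is therefore not the domain of any assembly.
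\end{proof}

\end{document}
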